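\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Expect}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\diam}{diam}

\title{The Exact Size of Sets Avoiding Rough Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denson, Pramanik and Zahl showed that a pattern $Z\subset\RR^{dn}$ of lower Minkowski dimension $\alpha$ is avoided by a subset of $\RR^d$ of Hausdorff dimension $\beta=(dn-\alpha)/(n-1)$. For every $d<\alpha<dn$ we find the exact Hausdorff gauges $r^\beta/\psi(r)$ for which an avoiding set of positive measure always exists. For patterns of zero lower $\alpha$-dimensional Minkowski content, the condition is $\psi(r)=O((\log 1/r)^{1/(n-1)})$. For patterns of zero $\alpha$-dimensional Hausdorff measure, the condition is that $\psi$ grow more slowly than every iterated logarithm.

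The constructions can be carried out inside any Borel set of positive $s$-dimensional Hausdorff measure, with $s$ in place of $d$. We give applications to sum-sets, to Lipschitz equations on fractals, and to isosceles triangles on curves.
\end{abstract}

How large can a set be if it contains no copy of a given configuration? By a theorem of Mycielski \cite{Mycielski}, every Lebesgue null family of configurations is missed by some perfect set, but that theorem does not control the size of the set. For special configurations much more is true. Keleti \cite{Keleti} found sets of full dimension in the line without arithmetic progressions, and Maga \cite{Maga} found such sets in the plane without parallelograms. The general problem is to turn an upper bound on the size of the family into a lower bound on the size of a set that misses it.

Fix integers $d\ge1$ and $n\ge2$. As in \cite{DPZ}, a \emph{pattern} is a set $Z\subset\RR^{dn}$, and $X\subset\RR^d$ \emph{avoids} $Z$ if no $n$-tuple of distinct points of $X$ belongs to $Z$. M\'ath\'e \cite{Mathe} treated algebraic patterns, and Fraser and Pramanik \cite{FP} treated smooth ones. Denson, Pramanik and Zahl \cite{DPZ} removed all regularity. They proved that if $d\le\alpha<dn$, then any countable union of compact sets of lower Minkowski dimension at most $\alpha$ is avoided by a set of Hausdorff dimension $(dn-\alpha)/(n-1)$. Denson \cite{Denson} later constructed Salem sets of dimension $\min\{d,(dn-\alpha)/(n-1/2)\}$ under the same hypothesis. These results concern dimension only. Gauge functions were considered by Yavicoli \cite{Yavicoli} for linear patterns.

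In this paper we determine the size of avoiding sets at the level of gauge functions. Let $\cov(Y,r)$ be the least number of sets of diameter at most $r$ needed to cover $Y$. Call $Z$ \emph{Minkowski $\alpha$-null} if it is a countable union of compact sets $Y$ with $\liminf_{r\to0}r^\alpha\cov(Y,r)=0$. This implies $\HH^\alpha(Z)=0$. A \emph{correction factor} is a nonincreasing function $\psi:(0,1]\to[1,\infty)$ with $\psi(r/2)/\psi(r)\to1$ as $r\to0$. We write $\log_{(j)}$ for the $j$-fold iterated logarithm, and $\HH^h$ for Hausdorff measure with gauge $h$.

\begin{theorem}\label{main}
Let $d<\alpha<dn$, let $\psi$ be a correction factor, and put
\[ \beta=\frac{dn-\alpha}{n-1},\qquad h(r)=\frac{r^\beta}{\psi(r)}. \]
\begin{enumerate}[(a)]
\item Every Minkowski $\alpha$-null pattern is avoided by a compact set $X\subset[0,1]^d$ with $\HH^h(X)>0$ if and only if
\[ \psi(r)=O\big((\log 1/r)^{1/(n-1)}\big)\quad\text{as } r\to0. \]
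\item Every pattern with $\HH^\alpha(Z)=0$ is avoided by a compact set $X\subset[0,1]^d$ with $\HH^h(X)>0$ if and only if
\[ \psi(r)=O\big(\log_{(j)}(1/r)\big)\quad\text{as } r\to0,\text{ for every } j\ge1. \]
\end{enumerate}
When the condition in (a) or (b) fails, there is a pattern in the corresponding class such that every Borel subset of $[0,1]^d$ avoiding it is $\HH^h$-null. In (a) this pattern can be taken compact.
\end{theorem}

The existence statements remain true when the cube is replaced by an arbitrary set of positive measure in any dimension.

\begin{theorem}\label{inside}
Let $E\subset\RR^d$ be a Borel set with $\HH^s(E)>0$, and let $0<s\le\alpha<sn$. Put $\beta=(sn-\alpha)/(n-1)$ and $h(r)=r^\beta/\psi(r)$, where $\psi$ is a correction factor. If $\alpha>s$, then $E$ contains a compact set $X$ that avoids $Z$ and has $\HH^h(X)>0$ in each of the following cases.
\begin{enumerate}[(a)]
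\item $Z$ is a countable union of bounded sets $Y$ with
\[ \liminf_{r\to0}\ \frac{r^\alpha\cov(Y,r)\,\psi(r)^{n-1}}{\log(1/r)}=0. \]
\item $Z$ has $\sigma$-finite $\HH^\alpha$ measure, and $\psi(r)=O(\log_{(j)}(1/r))$ for every $j$.
\end{enumerate}
In the full range $s\le\alpha<sn$ we also have the following.
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item If $Z$ is a countable union of bounded sets of lower Minkowski dimension at most $\alpha$, then $E$ contains a compact set of Hausdorff dimension at least $\beta$ that avoids $Z$.
\end{enumerate}
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item The main theorem of \cite{DPZ} is the case $E=[0,1)^d$, $s=d$ of Theorem \ref{inside}(c). It says nothing about $\HH^\beta(X)$. Taking $\psi$ unbounded in Theorem \ref{main} gives avoiding sets of non-$\sigma$-finite $\HH^\beta$ measure. Part (b) needs no compactness or measurability of $Z$. Under its hypothesis the gauge $r^\beta/\log^*(1/r)$ can always be attained, while $r^\beta/\log\log\log(1/r)$ cannot. Here $\log^*x$ is the least $j\ge1$ with $\log_{(j)}x\le1$.

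\item If $\alpha\le d$ and $\HH^\alpha(Z)=0$, then removing a coordinate projection of $Z$ leaves an avoiding set of full Lebesgue measure. We do not treat the other endpoint $\alpha=dn$. Also, Theorem \ref{main} is about the worst pattern in each class. We do not know whether its logarithm is optimal for smooth patterns.

\item Random selection followed by deletion, the method of \cite{DPZ}, reaches only bounded $\psi$. To go further we use the fact that each stage need only deal with tuples whose points lie in different cubes of a coarse grid. The discrete problem is therefore multipartite. With exactly $n$ parts, a logarithmic gain for such problems is known from work of Axenovich, Sereni, Snyder and Weber \cite{ASSW}, Chakraborti \cite{Chakraborti} and Dhawan \cite{Dhawan}. We need arbitrarily many parts, and the selected set must be spread out at all intermediate scales. The iterated logarithms in (b) appear because, when the pattern occupies many scales, each part has to be made exponentially thicker than the one before it.

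We first work in the binary Cantor space. Sections \ref{single} and \ref{many} contain the constructions for (a) and (b), and Section \ref{upper} shows that they are optimal. Section \ref{euclid} transfers the results to $\RR^d$, and Section \ref{applications} gives applications.
\end{enumerate}

\section{Notation and Terminology}

\begin{enumerate}
\item Logarithms are to base $2$, except for $\ln$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\item Let $\Omega=\{0,1\}^{\mathbf N}$. A \emph{cylinder of level $k$} is obtained by fixing the first $k$ digits. The set of these is $\B_k$, and $\B_k(A)$ consists of those that meet $A$. We write $|\cdot|$ for the uniform probability measure on $\Omega$ or $\Omega^n$. Avoidance of a set $Z\subset\Omega^n$ is defined as before.

\item A \emph{cube of level $k$} is a product of $n$ cylinders of level $k$, called its \emph{factors}. For $Y\subset\Omega^n$, the union of the level $k$ cubes meeting $Y$ is $[Y]_k$. A point of $\Omega^n$, or a cube of level at least $m$, is \emph{$m$-separated} if its coordinates, or its factors, lie in distinct cylinders of level $m$.

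\item A \emph{strong cover} of $Z\subset\Omega^n$ is a sequence $\{Z_k\}$, with $Z_k$ a union of cubes of level $k$, such that each point of $Z$ lies in infinitely many $Z_k$.

\item A \emph{profile} is a sequence with $N_0=1$ and $N_{k+1}\in\{N_k,2N_k\}$. It is \emph{proper} if there are $0<b<1/2$ and $C_0\ge1$ with
\begin{equation}\label{proper}
C_0^{-1}2^{bj}\le N_{k+j}/N_k\le C_02^{(1-b)j}\qquad(j,k\ge0).
\end{equation}

\item Given a profile, put $\|I\|=1/N_k$ for $I\in\B_k$. The \emph{content} $H(A)$ is the infimum of $\sum\|I\|$ over covers of $A$ by cylinders. Since $N_{k+1}\le2N_k$,
\begin{equation}\label{concave}
\|J\|\ge\|I\|\cdot|J|/|I|\qquad\text{whenever }J\subset I.
\end{equation}
In particular $H(I)=\|I\|$. Content is countably subadditive. Because cylinders are open, $H(\bigcap X_l)=\lim H(X_l)$ for decreasing compact sets $X_l$.

\item A \emph{Frostman measure} on $\Omega$ is a measure with $\mu(I)\le\|I\|$ for all cylinders $I$. It satisfies $\mu(A)\le H(A)$ for Borel $A$. We use Frostman's lemma in two standard forms (see \cite[Ch.~II]{Carleson} and \cite[Ch.~8]{Mattila}). A compact subset of $\Omega$ of positive content carries a nonzero Frostman measure. A Borel set $X\subset\RR^d$ with $\HH^h(X)>0$ has a compact subset carrying a nonzero measure with $\mu(A)\lesssim h(\diam A)$.
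\end{enumerate}

\section{Avoidance at a Single Scale}\label{single}

Our first lemma bounds from below the probability that a random multipartite set contains no forbidden tuple at all. It is a counting statement of the same kind as the blow-up theorems of Nikiforov \cite{Nikiforov} for graphs and Mubayi \cite{Mubayi} for hypergraphs. We need densities close to one, with explicit dependence on the density, and we give a direct proof. The repeated use of Jensen's inequality in it goes back to Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{counting}
Let $V_1,\dots,V_K$ be finite probability spaces. For each $n$-tuple $\sigma$ of distinct indices, let $G_\sigma\subset V_{\sigma_1}\times\dots\times V_{\sigma_n}$, and suppose that $q=\sum_\sigma\Prob(G_\sigma)\le1/6$. Draw independent points $v_{i,1},\dots,v_{i,t}$ from each $V_i$. Let $T_\sigma$ count the $a\in\{1,\dots,t\}^n$ with $(v_{\sigma_1,a_1},\dots,v_{\sigma_n,a_n})\in G_\sigma$. Then
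\[ \Prob(T_\sigma=0\text{ for all }\sigma)\ge\exp(-6K^nqt^n). \]
\end{lemma}

\begin{proof}
We may assume $K\ge n$. Number the tuples $\sigma$ from $1$ to $R\le K^n$. We begin with a penalty for each tuple and turn the penalties into constraints one at a time. For $0\le r\le R$, put
\[ W_r=\prod_{p\le r}\mathbf 1_{\{T_p=0\}}\prod_{p>r}e^{-2RT_p},\qquad F_r=-\ln\Expect W_r. \]
It suffices to prove
\begin{equation}\label{free}
F_r\le(1+1/R)^r\cdot2Rqt^n,
\end{equation}
since the case $r=R$ gives the lemma. The case $r=0$ is Jensen's inequality.

Assume \eqref{free} for some $r<R$. Let $\Prob_r$ be the probability measure with density $W_r/\Expect W_r$. If we fix all points drawn from spaces other than $V_i$, then each $T_p$ is either constant or of the form $\sum_af(v_{i,a})$. Hence $W_r$ is a constant times a product $\prod_aw(v_{i,a})$. It follows that
\begin{equation}\label{iid}
\text{under $\Prob_r$, the points $v_{i,1},\dots,v_{i,t}$ are i.i.d.\ given all the other points.}
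\end{equation}

Let $\sigma$ be tuple number $r+1$, and let $u$ be the $\Prob_r$-probability that $(v_{\sigma_1,1},\dots,v_{\sigma_n,1})\in G_\sigma$. By symmetry $\Expect_rT_\sigma=ut^n$. Since $W_re^{2RT_\sigma}\le1$, Jensen's inequality gives
\[ e^{2Rut^n}\le\Expect_re^{2RT_\sigma}\le e^{F_r}. \]
Thus $u\le F_r/(2Rt^n)\le eq\le1/2$.

For $0\le j\le n$, let $\mathcal E_j$ be the event that no $a$ with $a_{j+1}=\dots=a_n=1$ is counted by $T_\sigma$. Condition on the points drawn from spaces other than $V_{\sigma_j}$. By \eqref{iid}, $\mathcal E_j$ is then an intersection of $t$ independent events, each as likely as $\mathcal E_{j-1}$. So $\Prob_r(\mathcal E_j)\ge\Prob_r(\mathcal E_{j-1})^t$, again by Jensen's inequality. Therefore
\[ \frac{\Expect W_{r+1}}{\Expect W_r}=\Prob_r(T_\sigma=0)\ge(1-u)^{t^n}\ge e^{-2ut^n}\ge e^{-F_r/R}, \]
which proves \eqref{free} for $r+1$.
\end{proof}

The probability in Lemma \ref{counting} is very small. We will show that a suitably stratified random set is even less likely to be concentrated.

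\begin{lemma}\label{onescale}
Fix a proper profile, an integer $m\ge1$, and $0<\delta<1$. There is $\epsilon>0$ with the following property. If $k$ is large enough and $G$ is a union of cubes of level $k$ with $|G|\le\epsilon kN_k^{1-n}$, then some union $F$ of cylinders of level $k$ satisfies:
\begin{enumerate}
\item \emph{Avoidance}: $F^n\cap G$ contains no $m$-separated point.
\item \emph{Large Content}: $H(F\cap I)\ge(1-\delta)\|I\|$ for every $I\in\B_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=\lfloor bk/(2n)\rfloor$, and call the cylinders of level $j$ \emph{cells}. Fix an integer $A\ge2^{m+6}n/(b^2\delta)$ and put $t=AN_k2^{-j}$. For large $k$ we have $j\ge m$ and $j\ge bk/(4n)$, and $t$ is an integer by \eqref{proper}. In each cell, draw $t$ cylinders of level $k$ uniformly and independently. Let $F$ be the union of all the draws.

For $I\in\B_m$, let $V_I$ be the uniform probability space of ways to choose one cylinder of level $k$ in every cell of $I$. Our draws amount to $t$ independent points of each $V_I$. For distinct $I_1,\dots,I_n\in\B_m$, forbid $(v_1,\dots,v_n)\in\prod V_{I_p}$ if $G$ contains a cube whose $p$-th factor belongs to $v_p$ for each $p$. A union bound over tuples of cells gives $q\le2^{jn}|G|$. For $\epsilon\le1$ this tends to $0$ with $k$, by \eqref{proper}. By Lemma \ref{counting}, Property 1 holds with probability at least
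\begin{equation}\label{good}
\exp\big(-6\cdot2^{mn}2^{jn}|G|t^n\big)\ge\exp\big(-6\cdot2^{mn}A^n\epsilon\,kN_k\big).
\end{equation}

Suppose Property 2 fails for $I$. Then $F\cap I$ has a cover $\mathcal C$ with $\sum_{J\in\mathcal C}\|J\|<(1-\delta)\|I\|$. By \eqref{concave} we may assume that its members lie in $I$ and have level at most $k$. In particular $\#\mathcal C\le N_k$, so there are at most $2^{m+(k+1)N_k}$ possible pairs $(I,\mathcal C)$.

Fix one such pair. By \eqref{concave}, the members of level at most $j$ have total measure at most $(1-\delta)|I|$. They therefore miss at least $\delta2^{j-m}$ cells of $I$. The union $W$ of the remaining members satisfies
\[ |W|\le\max_{l>j}2^{-l}N_l\le C_02^{-bj}. \]
For large $k$, then, $W$ has relative measure at most $2^{-bj/2}$ in at least $\delta2^{j-m-1}$ of the missed cells. If $\mathcal C$ covers $F\cap I$, all the draws in those cells lie in $W$. This has probability at most
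\[ 2^{-(bj/2)\,t\,\delta2^{j-m-1}}=2^{-b\delta2^{-m-2}AjN_k}\le2^{-4kN_k}. \]
Summing over $(I,\mathcal C)$, Property 2 fails with probability at most $2^{-kN_k}$. This is less than \eqref{good} once $6\cdot2^{mn}A^n\epsilon<\ln2$.
\end{proof}

\begin{proposition}\label{minkowski}
Fix a proper profile. Let $Z=\bigcup_{i\ge1}Y_i\subset\Omega^n$, where
\[ \liminf_{k\to\infty}\ |[Y_i]_k|\,N_k^{n-1}/k=0\quad\text{for each }i. \]
Then $Z$ is avoided by a compact set of positive content.
\end{proposition}

\begin{proof}
Let $i_1,i_2,\dots$ list every positive integer infinitely often, and put $X_0=\Omega$. Given the clopen set $X_{l-1}$, choose $m\ge l$ such that $X_{l-1}$ is a union of cylinders of level $m$. Apply Lemma \ref{onescale} with $\delta=2^{-l-1}$ and $G=[Y_{i_l}]_k$ for a suitable $k$. Put $X_l=X_{l-1}\cap F$.

Take any cover of $X_l$ and keep its members of level at most $m$. For each $I\in\B_m(X_{l-1})$ not contained in one of these, replace the members inside $I$ by $I$ itself. The result covers $X_{l-1}$, so Property 2 gives $H(X_l)\ge(1-2^{-l-1})H(X_{l-1})$. Hence $X=\bigcap X_l$ has content at least $1/2$. A point of $Y_i$ with distinct coordinates is $l$-separated for all large $l$. By Property 1 it does not lie in $X^n$.
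\end{proof}

\section{Avoidance at Many Scales}\label{many}

A cover that witnesses small Hausdorff measure may use all scales at once, so Lemma \ref{onescale} does not apply to it. Instead we fix a single random Cantor set and find the avoiding set inside it.

\subsection{Random Cantor sets}

Suppose that some cylinders have been declared to \emph{split}. For each of the others, choose one of its two children uniformly and independently. Let $\Gamma$ be the set of $x\in\Omega$ that lie in the chosen child of every non-splitting cylinder containing them. A cylinder or cube is \emph{live} if it meets $\Gamma$ or $\Gamma^n$, respectively.

Let $B(I)=2^p$, where $p$ is the number of splitting cylinders that strictly contain $I$. Setting $\nu(I)=1/B(I)$ for live $I$ defines a probability measure with support $\Gamma$. For an $m$-separated cube $Q=I_1\times\dots\times I_n$ we have
\begin{equation}\label{live}
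\Prob(Q\text{ is live})\le2^{mn}|Q|\,B(I_1)\cdots B(I_n).
\end{equation}
Indeed, $I$ is live with probability $|I|B(I)$. Ignoring the choices at levels below $m$ increases this by a factor of at most $2^m$, and makes the $n$ events independent.

The \emph{standard rule} is that a cylinder of level $k$ splits when $N_{k+1}=2N_k$. It gives $B(I)=N_k$. Deleting a factor of each offending cube, as in \cite{DPZ}, yields the following preliminary result.

\begin{proposition}\label{deletion}
Fix any profile. If $Z$ has a strong cover with $\sum_k|Z_k|N_k^{n-1}<\infty$, then $Z$ is avoided by a compact set of positive content.
\end{proposition}

\begin{proof}
Choose integers $m_k\le k$ tending slowly to infinity, and then $k_0$, so that
\[ \sum_{k\ge k_0}2^{m_kn}|Z_k|N_k^{n-1}\le1/2. \]
Use the standard rule. For each $k\ge k_0$, remove from $\Gamma$ the first factor of every live $m_k$-separated cube of level $k$ in $Z_k$. What remains is compact and avoids $Z$. By \eqref{live}, the expected $\nu$-measure removed is at most $1/2$. Since $\nu$ is a Frostman measure, some outcome has content at least $1/2$.
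\end{proof}

The rest of this section proves the following improvement.

\begin{proposition}\label{hausdorff}
Fix a proper profile. Let $\phi(k)\ge1$ be nondecreasing, with $\phi(k)=O(\log_{(j)}k)$ for every $j$. If $Z$ has a strong cover with $\sum_k|Z_k|N_k^{n-1}/\phi(k)<\infty$, then $Z$ is avoided by a compact set of positive content.
\end{proposition}

\subsection{Choice of scales}

Put $e_k=|Z_k|N_k^{n-1}$. After discarding finitely many $Z_k$, we may assume that $\sum_{j\le k}e_j\le\phi(k)$ for all $k$.

Let $f(x)=2^{4nx}$. Start with a large integer $R_1$ and a nondecreasing sequence of integers $1\le m_l\le l$. For each \emph{stage} $l\ge1$, put $K_l=2^{m_l}$ and
\begin{gather*}
u_{l,0}=R_l,\qquad u_{l,i}=f(u_{l,i-1})\quad(1\le i\le K_l),\\
w_l=f(u_{l,K_l}),\qquad a_l=f(w_l),\qquad R_{l+1}=f(a_l).
\end{gather*}
Thus $R_{l+2}$ is obtained by applying $f$ to $R_l$ a total of $K_l+K_{l+1}+6$ times. For each $j$, the $j$-th iterate of $f$ satisfies $\phi(f^{(j)}(x))\le x$ for all large $x$. Also $R_l\ge R_1+l-1$, whatever the $m_l$ are. So for every large $R_1$ we can let $m_l\to\infty$ slowly enough that
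\begin{equation}\label{phiR}
\phi(R_{l+2})\le R_l\qquad\text{for all }l.
\end{equation}
Note that $K_l\le R_l$. In the estimates below, $R_1$ is taken large in terms of $n$, $b$ and $C_0$.

Divide $(a_l,2a_l]$ into $a_l/w_l$ intervals of length $w_l$. By \eqref{phiR} and pigeonholing, one of them, say $(k_l,k_l+w_l]$, satisfies the first of the bounds
\begin{equation}\label{window}
\sum_{k_l<j\le k_l+w_l}e_j\le\frac{R_lw_l}{a_l},\qquad\sum_{j\le k_{l+1}}e_j\le R_l.
\end{equation}
The second holds because $k_{l+1}\le R_{l+2}$.

\subsection{Construction of $\Gamma$}

Number the cylinders of level $m_l$ from $1$ to $K_l$, and call them the \emph{parts} of stage $l$. A cylinder of level $j$ splits if the standard rule says so. It also splits if, for some $l$ and $i$, it lies in part $i$ of stage $l$ and $k_l\le j<k_l+u_{l,i}$. Define the \emph{thickness} $\tau(I)=B(I)\|I\|$. It is at least $1$, it does not decrease on passing to subcylinders, and $\nu(I)=\|I\|/\tau(I)$ for live $I$.

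Consider one stage $l$. Drop the index $l$, and write $k=k_l$ and $k'=k_{l+1}$. The extra splitting in earlier stages contributes a factor of at most $R$ to the thickness, because it occurs at levels below $2a_{l-1}$. Let $J\in\B_k$ lie in part $i$, and let $I\subset J$. Using \eqref{proper} for the last bound, we have
\begin{equation}\label{thick}
\begin{gathered}
\tau(J)\le R,\qquad\tau(I)\le R2^{u_i}\ \text{ if $I$ has level at most }k',\\
\tau(I)\ge C_0^{-1}2^{bu_i}\tau(J)\ \text{ if $I$ has level at least }k+u_i.
\end{gathered}
\end{equation}

An \emph{edge} of this stage is a live $m$-separated cube of some level $j\in(k,k']$ that is contained in $Z_j$. It is \emph{early} if $j\le k+w$, and \emph{late} otherwise. Its \emph{head} is the factor lying in the part with the largest number. Let $D_0$ be the sum of $\nu(\text{head})$ over early edges. For $1\le i\le K$, let $D_i$ be the same sum over late edges with head in part $i$. Put
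\[ \Lambda_0=1,\qquad\Lambda_i=2^{nu_{i-1}}=u_i^{1/4}\quad(1\le i\le K). \]

When we multiply \eqref{live} by $\nu(\text{head})$, the term $B(\text{head})$ cancels. If the head is in part $i$, the other factors are in parts numbered below $i$. So \eqref{window} and \eqref{thick} give
\begin{align*}
\Expect D_0&\le R^n(R2^w)^{n-1}\cdot Rw/a\le R^{-6},\\
\Expect D_i&\le R^n(R2^{u_{i-1}})^{n-1}\cdot R=R^{2n}2^{-u_{i-1}}\Lambda_i\le R^{-6}\Lambda_i.
\end{align*}
Since $\sum_l(K_l+1)R_l^{-3}<1$, Markov's inequality provides an outcome $\Gamma$ for which
\begin{equation}\label{Di}
D_i\le R^{-3}\Lambda_i\qquad(0\le i\le K)
\end{equation}
at every stage. We fix this outcome from now on.

\subsection{Construction of $X$}

Call a measure \emph{$k$-uniform} if it is a constant multiple of $\nu$ on each cylinder of level $k$.

\begin{lemma}\label{stage}
With the notation of one stage, let $\mu$ be a $k$-uniform Frostman measure. Then there is a $k'$-uniform Frostman measure $\mu'$ with $\supp\mu'\subset\supp\mu$ such that:
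\begin{enumerate}
\item \emph{Avoidance}: no edge of this stage meets $(\supp\mu')^n$.
\item \emph{Large Mass}: $\mu'(\Omega)\ge\mu(\Omega)-4/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{thick} we have $\mu\le R\nu$, and at most $RN_k$ cylinders of level $k$ are live. A \emph{cell} is a live cylinder of level $k+u_i$ in part $i$, for some $i$. The cells partition $\Gamma$, and there are at most $RN_k2^{u_K}$ of them. A \emph{node} is a live cylinder of level $k+w$.

For each late edge, pick a factor other than its head, and call the node containing that factor the \emph{tag} of the edge. For $x\in\Gamma$, let $A(x)$ be the node containing $x$. Let $S(x)$ be the set of tags of the late edges whose head contains $x$. Then $A(x)\notin S(x)$, and we put $S^+(x)=S(x)\cup\{A(x)\}$.

Let $G_0$ consist of those $x\in\Gamma$ that lie in the head of no early edge and satisfy $\#S(x)\le\Lambda_i$, where $i$ is the part containing $x$. By \eqref{Di} and Markov's inequality,
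\[ \mu(\Gamma\setminus G_0)\le R\sum_{i=0}^KD_i/\Lambda_i\le2/R. \]
Call a node $A$ \emph{popular} if for some cell $c$,
\[ \mu\{x\in c\cap G_0:A\in S^+(x)\}>2^{-u_K}\mu(c). \]
Each cell makes at most $(\Lambda_K+1)2^{u_K}\le2^{2u_K}$ nodes popular. So the popular nodes have total $\mu$-measure at most
\[ RN_k2^{3u_K}/N_{k+w}\le C_0R2^{3u_K-bw}\le1/R. \]
Remove them from $G_0$ to obtain a set $G$ with $\mu(\Gamma\setminus G)\le3/R$.

Now select each node that is not popular independently with probability $1/2$. Popular nodes are never selected. A point $x\in G$ \emph{survives} if $A(x)$ is selected and no member of $S(x)$ is selected. In part $i$ this has probability $p(x)\ge2^{-\Lambda_i-1}$. Let $g(x)=1/p(x)$ if $x$ survives, and let $g=0$ at all other points.

For a cell $c$, put $M_c=\int_cg\,d\mu$, so that $\Expect M_c=\mu(c\cap G)$. The variables $g(x)$ and $g(y)$ are independent unless $S^+(x)\cap S^+(y)$ contains a node that is not popular. For fixed $x\in c\cap G$, the points $y\in c\cap G$ for which this happens have measure at most $(\Lambda_K+1)2^{-u_K}\mu(c)$. Since $\Expect[g(x)g(y)]\le2^{\Lambda_K+1}$ and $u_K=\Lambda_K^4$,
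\[ \operatorname{Var}M_c\le2^{\Lambda_K+1}(\Lambda_K+1)2^{-u_K}\mu(c)^2\le\mu(c)^2/R^2. \]
Hence $\Expect\min\{M_c,\mu(c)\}\ge\mu(c\cap G)-\mu(c)/R$. Summing over cells, we can fix a selection with
\[ \sum_c\min\{M_c,\mu(c)\}\ge\mu(\Omega)-4/R. \]
On each cell $c$, let $\mu'=\min\{1,\mu(c)/M_c\}\,g\mu$, or $\mu'=0$ if $M_c=0$. This measure has Property 2. It is $k'$-uniform, and its support consists of survivors, because $g$ depends only on the first $k'$ digits of a point of $\Gamma$.

The head of an early edge contains no survivor. If the head of a late edge contains a survivor, then the tag of that edge is not selected, so another factor contains no survivor. This proves Property 1.

It remains to check that $\mu'(I)\le\|I\|$ for live $I$. If $I$ contains a cell, then $\mu'(I)\le\mu(I)\le\|I\|$. Otherwise $I$ lies inside a cell in some part $i$. Let $J\in\B_k$ contain $I$. By $k$-uniformity and \eqref{thick},
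\[ \mu'(I)\le2^{\Lambda_i+1}\mu(J)\frac{\nu(I)}{\nu(J)}\le2^{\Lambda_i+1}\frac{\tau(J)}{\tau(I)}\|I\|\le C_02^{\Lambda_i+1-bu_i}\|I\|\le\|I\|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hausdorff}]
Start with $\mu_1=\nu$, and let $\mu_{l+1}$ be obtained from $\mu_l$ by Lemma \ref{stage} at stage $l$. Every $\mu_l$ has mass at least $1-4\sum_j1/R_j\ge1/2$. So the compact set $X=\bigcap\supp\mu_l$ has content at least $1/2$.

Suppose that $x\in X^n\cap Z$ has distinct coordinates. Then $x\in Z_j$ for arbitrarily large $j$. If $j\in(k_l,k_{l+1}]$ is large enough, $x$ is also $m_l$-separated. The cube of level $j$ containing $x$ is then an edge of stage $l$, which contradicts Lemma \ref{stage}.
\end{proof}

\section{Upper Bounds}\label{upper}

We now show that Propositions \ref{minkowski} and \ref{hausdorff} cannot be improved. Throughout this section the profile is proper. Put $\size_j(A)=\sum_{i=0}^j\#\B_i(A)$.

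\begin{lemma}\label{hitting}
For every $j\ge1$ and $p>0$ there is a union $U$ of cubes of level $j$, with $|U|\le2p$, that meets $A_1\times\dots\times A_n$ whenever the $A_i$ are nonempty and
\begin{equation}\label{hit}
p\prod_{i=1}^n\#\B_j(A_i)\ge3\sum_{i=1}^n\size_j(A_i).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p<1$. Put each cube of level $j$ in $U$ independently with probability $p$. Whether $U$ meets $\prod A_i$ depends only on the binary trees $\bigcup_{l\le j}\B_l(A_i)$, and there are at most $4^S$ binary trees with $S$ vertices. Under \eqref{hit}, the product is missed with probability at most $\exp(-3\sum_i\size_j(A_i))$. So the probability that some such product is missed is at most $(\sum_{S\ge1}4^Se^{-3S})^n<1/2$. By Markov's inequality, $\Prob(|U|>2p)\le1/2$.
\end{proof}

\begin{proposition}\label{sharpM}
Suppose $\phi(k)\ge1$ and $\limsup\phi(k)/k=\infty$. Then there is a compact set $Z\subset\Omega^n$ with $\liminf|[Z]_k|N_k^{n-1}/\phi(k)=0$ that is avoided by no compact set of positive content.
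\end{proposition}

\begin{proof}
Let $k_0=1$. We choose $k_l>2k_{l-1}$ inductively, and put
\[ \eta_l=4^{-k_l},\qquad M_l=\lfloor\eta_{l-1}N_{k_l}/(2n)\rfloor,\qquad p_l=3n(k_l+1)M_l^{1-n}. \]
The hypothesis lets us arrange that $M_l\ge1$, $\phi(k_l)\ge l$ and $p_lN_{k_l}^{n-1}/\phi(k_l)\le1/l$. Let $U_l$ be given by Lemma \ref{hitting} with $j=k_l$ and $p=p_l$. It meets every product of $n$ sets each of which is a union of $M_l$ cylinders of level $k_l$. Let $\Delta_l$ be the union of the cubes $I^n$ with $I\in\B_{k_l}$, so that $|\Delta_l|N_{k_l}^{n-1}\le1$. The compact set
\[ Z=\bigcap_{l\ge1}(U_l\cup\Delta_l) \]
has the required size.

Let $X$ be compact with $H(X)>0$. Call $I\in\B_{k_l}$ \emph{heavy} if $H(X\cap I)\ge\eta_l$. The part of $X$ in the other cylinders of level $k_l$ has content at most $2^{-k_l}\le\eta_{l-1}/2$. Hence heavy cylinders exist for all large $l$. For the same reason, each heavy cylinder of level $k_{l-1}$ contains at least $\eta_{l-1}N_{k_l}/2\ge nM_l$ heavy cylinders of level $k_l$.

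Take a heavy $I\in\B_{k_{l-1}}$, and form $n$ disjoint groups of $M_l$ heavy subcylinders of level $k_l$. This gives a cube in $U_l\cap I^n$ whose factors are heavy and distinct. That cube contains a cube of $U_{l+1}$ with heavy factors, and so on. These cubes shrink to a point of $X^n$ with distinct coordinates. The point lies in $U_{l'}$ for $l'\ge l$ and in $\Delta_{l'}$ for $l'<l$, and hence in $Z$.
\end{proof}

A strong cover can do more than this. By using a range of scales, it can penalize sets that are thick at coarser levels.

\begin{proposition}\label{sharpH}
Let $\phi(k)\ge1$ be nondecreasing. Suppose that for some $j$ we have $\phi(k)\ge\log_{(j)}k$ for infinitely many $k$. Then there is a set $Z\subset\Omega^n$ that has a strong cover with $\sum_k|Z_k|N_k^{n-1}/\phi(k)<\infty$ and is avoided by no compact set of positive content.
\end{proposition}

\begin{proof}
For large $k$, put $\Lambda=\log_{(j+1)}k$ and $L=\lceil2k/b\rceil$. For $0\le t\le L-k$, let $U_{k,t}$ be given by Lemma \ref{hitting} at level $L-t$, with
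\[ p=\Lambda N_{L-t}^{1-n}(1+t)^{-2}. \]
Put $U_k=\bigcup_tU_{k,t}$. Then
\[ \sum_t|U_{k,t}|N_{L-t}^{n-1}/\phi(L-t)\le4\Lambda/\phi(k). \]
Choose an infinite set $\mathcal K$ of values of $k$ over which the right side is summable. Let $Z$ be the set of points lying in $U_k$ for infinitely many $k\in\mathcal K$. Grouping the sets $U_{k,t}$ by level gives the required strong cover.

\medskip\noindent\emph{Claim.} Let $K=1+(n-1)(2j+6)$ and $\eta>0$, and let $k$ be large in terms of $\eta$. Among any $K$ sets $A_1,\dots,A_K$ of content at least $\eta$, there are $n$, with distinct indices, whose product in some order meets $U_k$.

\medskip
Each $A_i$ meets at least $M=\lceil\eta N_L\rceil$ cylinders of level $L$. After passing to subsets, each meets exactly $M$. Let $t_i$ be the largest $t\in\{0,\dots,L\}$ with $\#\B_{L-t}(A_i)\ge M(1+t)^{-2}$. Then
\[ \size_L(A_i)\le2M(1+t_i),\qquad\#\B_{L-t}(A_i)\ge M(1+t_i)^{-2}\quad\text{for }t\le t_i. \]
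Also $2^{L-t_i}\ge\eta C_0^{-1}2^{bL}(1+L)^{-2}$, so $L-t_i\ge bL/2\ge k$ for large $k$.

Order the sets so that $t_1\le\dots\le t_K$. Take $n$ consecutive sets $A_i,\dots,A_{i+n-1}$, and put $t=t_i$ and $t'=t_{i+n-1}$. By Lemma \ref{hitting}, their product meets $U_{k,t}$ provided that
\[ \Lambda N_{L-t}^{1-n}(1+t)^{-2}M^n(1+t')^{-2n}\ge6nM(1+t'). \]
We have $M/N_{L-t}\ge\eta C_0^{-1}2^{bt}$. So if the claim fails, then with $c=(\eta/C_0)^{n-1}/(6n)$,
\[ (1+t_{i+n-1})^{2n+3}\ge c\Lambda2^{bt_i}\qquad(1\le i\le K-n+1). \]
Let $g(x)=2^{bx/(2n+3)}$. For large $k$ this inequality gives $t_{i+n-1}\ge g(t_i)$. It also gives $1+t_n\ge(c\Lambda)^{1/(2n+3)}$, and so $t_{2n-1}\ge g(t_n)\ge\Lambda$. There remain $2(j+2)$ steps of length $n-1$, and $g(g(x))\ge2^x$ for large $x$. Since $\Lambda=\log_{(j+1)}k$, we obtain $t_K\ge2^k>L$. This contradiction proves the claim.

Now suppose that a compact set $X$ of positive content avoids $Z$. After removing the cylinders in which $X$ has zero content, we may assume that $H(X\cap I)>0$ whenever $I$ meets $X$. Points have zero content, so we can find $K$ disjoint cylinders $I_1,\dots,I_K$ meeting $X$.

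For a tuple $\sigma$ of distinct indices, the compact set $\prod_p(X\cap I_{\sigma_p})$ is disjoint from $Z$. It is therefore covered by the closed sets $\bigcap_{k\in\mathcal K,\,k\ge k_0}U_k^c$, for $k_0\ge1$. By the Baire category theorem we may shrink the cylinders, still meeting $X$, so that the product lies in one of these closed sets. Do this for each of the finitely many $\sigma$. The resulting sets $X\cap I_i$ contradict the claim for large $k\in\mathcal K$.
\end{proof}

\section{Discretization of Euclidean Patterns}\label{euclid}

In this section we deduce the two theorems. Given $s>0$, put $k(r)=\lfloor s\log(1/r)\rfloor$. Suppose $0<\beta<s$ and $h(r)=r^\beta/\psi(r)$. The successive ratios of the sequence $x_k=1/h(2^{-k/s})$ tend to $2^{\beta/s}\in(1,2)$. Fix a large $k_0$, and let $N_k=1$ for $k\le k_0$ and $N_k=2^{\lfloor\log(x_k/x_{k_0})\rfloor}$ for $k>k_0$. This is a proper profile, and
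\begin{equation}\label{profile}
N_{k(r)}\asymp1/h(r).
\end{equation}

The next lemma parametrizes a set by the distribution function of a Frostman measure. Keleti, M\'ath\'e and Zindulka \cite{KMZ} used the same device to construct H\"older surjections.

\begin{lemma}\label{param}
If $E\subset\RR^d$ is Borel and $\HH^s(E)>0$, there is a Borel map $\pi:\Omega\to E$ such that the preimage of any set of diameter at most $r\le1$ is covered by $O(1)$ cylinders of level $k(r)$.
\end{lemma}

\begin{proof}
Take a probability measure $\lambda$ on a compact set $E_0\subset E$ with $\lambda(A)\lesssim(\diam A)^s$. After restricting, normalizing and translating, we may assume $E_0\subset[0,1)^d$. To each half-open dyadic cube $Q\subset[0,1)^d$ assign a half-open interval $T_Q\subset[0,1)$ of length $\lambda(Q)$, so that the intervals of the children of $Q$ partition $T_Q$.

For $u\in[0,1)$, the cubes $Q$ with $u\in T_Q$ are nested and meet $E_0$. Their closures therefore intersect in a point $F(u)\in E_0$. The map $F$ is Borel, being a pointwise limit of step functions. A set of diameter at most $r$ meets $O(1)$ closed dyadic cubes of a fixed side comparable to $r$. So its preimage under $F$ lies in $O(1)$ intervals of length $O(r^s)$. Put $\pi(x)=F(\sum_ix_i2^{-i}\bmod1)$.
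\end{proof}

\begin{proof}[Proof of Theorem \ref{inside}]
For $Y\subset\RR^{dn}$, let $Y'\subset\Omega^n$ be its preimage under $\pi\times\dots\times\pi$. A set of diameter at most $r$ pulls back into $O(1)$ cubes of level $k(r)$, each of measure $\asymp r^{sn}$. Thus
\begin{equation}\label{pull}
|[Y']_{k(r)}|\lesssim r^{sn}\cov(Y,r).
\end{equation}
We first show that $Z'$ is avoided by a compact set $X'$ of positive content. In cases (a) and (b) we use the profile \eqref{profile}, for which $r^{sn}N_{k(r)}^{n-1}\asymp r^\alpha\psi(r)^{n-1}$.

In case (a), the hypothesis of Proposition \ref{minkowski} follows at once from \eqref{pull}.

In case (b), $Z$ is null for the gauge $r^\alpha/\log^*k(r)$, since this gauge is $o(r^\alpha)$. For each large $j$, take a cover of $Z$ by sets of diameter at most $2^{-j}$ whose sum for this gauge is at most $2^{-j}$. Pulling back all these covers gives a strong cover of $Z'$. It satisfies the hypothesis of Proposition \ref{hausdorff} with $\phi(k)=\psi(2^{-k/s})^{n-1}\log^*k$.

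In case (c), write $Z=\bigcup Y_i$, and let $i_1,i_2,\dots$ list every index infinitely often. Take positive numbers $\theta_j$ increasing strictly to $\beta/s\le1$. By \eqref{pull} there are $0=k_0<k_1<\dots$ with
\[ |[Y'_{i_j}]_{k_j}|\,2^{(n-1)\theta_jk_j}\le2^{-j}. \]
Let $t_0=0$, let $t_k=t_{k-1}+\theta_j$ for $k_{j-1}<k\le k_j$, and put $N_k=2^{\lfloor t_k\rfloor}$. Then $N_{k_j}\le2^{\theta_jk_j}$, so Proposition \ref{deletion} applies to the strong cover formed by the sets $[Y'_{i_j}]_{k_j}$. Here $1/N_{k(r)}=r^{\beta+o(1)}$.

In all cases, take a nonzero Frostman measure $\mu$ on $X'$. By Lusin's theorem, $\pi$ is continuous on a compact set $X''\subset X'$ of positive $\mu$-measure. Then $X=\pi(X'')$ is a compact subset of $E$. It avoids $Z$, because distinct points have distinct preimages. By Lemma \ref{param}, the image of $\mu|_{X''}$ gives mass $O(1/N_{k(r)})$ to any set of diameter at most $r$. The mass distribution principle completes the proof.
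\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{inside} with $E=[0,1]^d$ and $s=d$. For necessity, use the profile \eqref{profile} with $s=d$, and put $\phi(k)=\psi(2^{-k/d})^{n-1}$. If the condition in (a) or (b) fails, then Proposition \ref{sharpM} or \ref{sharpH}, respectively, provides a pattern $Z'\subset\Omega^n$.

Let $\rho:\Omega\to[0,1]^d$ be the continuous surjection that deals the digits of a point cyclically to the $d$ coordinates. It maps cylinders of level $k$ to sets of diameter $O(2^{-k/d})$. Let $Z$ be the image of $Z'$ under $\rho\times\dots\times\rho$. If $U$ is a union of $M$ cubes of level $k$, then
\[ |U|N_k^{n-1}/\phi(k)\asymp M2^{-k\alpha/d}. \]
So in case (a) the set $Z$ is compact and Minkowski $\alpha$-null, and in case (b) it is $\HH^\alpha$-null.

Let $X\subset[0,1]^d$ be Borel with $\HH^h(X)>0$. Take a nonzero measure $\mu$ on $X$ with $\mu(A)\lesssim h(\diam A)$, and let $\kappa$ be a Borel right inverse of $\rho$. By Lusin's theorem, $\kappa$ is continuous on a compact set $X_0\subset X$ of positive $\mu$-measure. Since $\mu(\kappa^{-1}I)\le\mu(\rho(I))\lesssim\|I\|$ for all cylinders $I$, the compact set $\kappa(X_0)$ has positive content. It therefore does not avoid $Z'$. As $\rho$ maps $\kappa(X_0)$ injectively into $X$, the set $X$ does not avoid $Z$.
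\end{proof}

\section{Applications}\label{applications}

We return to the two applications in \cite{DPZ}, where the conclusions were lower bounds of $d-a$ and $1/2$ for Hausdorff dimension.

\subsection{Sum-sets missing a given set}

\begin{theorem}
Let $0<a<d$, and let $Y\subset\RR^d$ have $\sigma$-finite $\HH^a$ measure. Then there is a compact set $X\subset\RR^d$ such that $X+X$ is disjoint from $Y$ and $\HH^h(X)>0$, where $h(r)=r^{d-a}/\log^*(1/r)$. If $Y$ is Minkowski $a$-null, one can take $h(r)=r^{d-a}/\log(2/r)$.
\end{theorem}

\begin{proof}
Let $Z=\{(x,y):x+y\in Y\text{ or }2x\in Y\}$. This is a union of two linear images of $Y\times\RR^d$. So it has $\sigma$-finite $\HH^{d+a}$ measure, and it is Minkowski $(d+a)$-null in the second case. Apply Theorem \ref{inside} with $n=2$, $s=d$ and $\alpha=d+a$. Any $x\in X$ can be paired with a different point of $X$, so $2x\notin Y$ as well.
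\end{proof}

\subsection{Lipschitz equations and isosceles triangles}

The next result applies to the cube, and more generally to any compact Ahlfors regular set.

\begin{theorem}\label{lipschitz}
Let $n\ge3$ and $s>0$, and let $E\subset\RR^d$ be compact with $\HH^s(E)>0$ and $\cov(E,r)\lesssim r^{-s}$. Let $f_1,f_2,\dots$ be Lipschitz maps from subsets of $E^{n-1}$ to $\RR^d$. Suppose that $\psi$ is a correction factor with $\psi(r)=o((\log1/r)^{1/(n-1)})$. Then $E$ contains a compact set of positive measure for the gauge $r^{s/(n-1)}/\psi(r)$ in which no equation $x_n=f_i(x_1,\dots,x_{n-1})$ has a solution in distinct points.
\end{theorem}

\begin{proof}
The graph $Y_i$ of $f_i$ satisfies $\cov(Y_i,r)\lesssim_i r^{-s(n-1)}$. Apply Theorem \ref{inside}(a) with $\alpha=s(n-1)$.
\end{proof}

\begin{theorem}
Let $\gamma(t)=(t,f(t))$, where $f:[0,1]\to\RR^m$ has Lipschitz constant $L<1$. Let $E\subset[0,1]$ be as in Theorem \ref{lipschitz}, and let $\psi$ be a correction factor with $\psi(r)=o(\sqrt{\log1/r})$. Then there is a compact set $X\subset E$, of positive measure for the gauge $r^{s/2}/\psi(r)$, such that no three points of $\gamma(X)$ form an isosceles triangle.
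\end{theorem}

\begin{proof}
The function $F(t_1,t_2,t_3)=|\gamma(t_3)-\gamma(t_1)|^2-|\gamma(t_3)-\gamma(t_2)|^2$ is Lipschitz, and
\begin{align*}
|F(t_1,t_2,t_3)-F(t_1,t_2,t_3')|&=2\,|(\gamma(t_3)-\gamma(t_3'))\cdot(\gamma(t_2)-\gamma(t_1))|\\
&\ge2(1-L^2)\,|t_3-t_3'|\,|t_1-t_2|.
\end{align*}
So for each $i$, the zeros of $F$ with $|t_1-t_2|\ge1/i$ form the graph of a Lipschitz function $t_3=f_i(t_1,t_2)$. Apply Theorem \ref{lipschitz} with $n=3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASSW} M. Axenovich, J.-S. Sereni, R. Snyder and L. Weber, \emph{Bipartite independence number in graphs with bounded maximum degree}, SIAM J. Discrete Math. 35 (2021).
\bibitem{Carleson} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.
\bibitem{Chakraborti} D. Chakraborti, \emph{Extremal bipartite independence number and balanced coloring}, European J. Combin. 113 (2023).
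\bibitem{Denson} J. Denson, \emph{Large Salem sets avoiding nonlinear configurations}, arXiv:2110.09592.
\bibitem{DPZ} J. Denson, M. Pramanik and J. Zahl, \emph{Large sets avoiding rough patterns}, arXiv:1904.02337.
\bibitem{Dhawan} A. Dhawan, \emph{Balanced independent sets and colorings of hypergraphs}, arXiv:2311.01940.
\bibitem{Erdos} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964).
\bibitem{FP} R. Fraser and M. Pramanik, \emph{Large sets avoiding patterns}, Anal. PDE 11 (2018).
\bibitem{Keleti} T. Keleti, \emph{A 1-dimensional subset of the reals that intersects each of its translates in at most a single point}, Real Anal. Exchange 24 (1998/99).
\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, arXiv:1203.0686.
\bibitem{Maga} P. Maga, \emph{Full dimensional sets without given patterns}, Real Anal. Exchange 36 (2010/11).
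\bibitem{Mathe} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, arXiv:1201.0548.
\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{Mubayi} D. Mubayi, \emph{Large blow-ups of uniform hypergraphs}, arXiv:2611.33108.
\bibitem{Mycielski} J. Mycielski, \emph{Algebraic independence and measure}, Fund. Math. 61 (1967).
\bibitem{Nikiforov} V. Nikiforov, \emph{Graphs with many $r$-cliques have large complete $r$-partite subgraphs}, Bull. London Math. Soc. 40 (2008).
\bibitem{Yavicoli} A. Yavicoli, \emph{Large sets avoiding linear patterns}, arXiv:1706.08118.
\end{thebibliography}

\end{document}
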